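\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\fil{{\rm Fil}}
\def\gal{{\rm Gal}}
\def\cris{{\rm cris}}
\def\dR{{\rm dR}}
\def\A{{\bf A}}
\def\B{{\bf B}}
\def\C{{\bf C}}
\def\E{{\bf E}}
\def\F{{\bf F}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\CO{\mathcal{O}}
\def\At{\widetilde{\A}}
\def\Et{\widetilde{\E}}
\def\chib{\overline{\chi}}
\def\eb{\overline{e}}

\begin{document}

\title{Crystalline lifts of monomial Artin--Schreier classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Diamond showed that the Buzzard--Diamond--Jarvis subspaces attached to a generic mod $p$ character of an unramified $p$-adic field are direct sums of the one-dimensional ones. We give a short proof by constructing crystalline cocycles directly, without any classification of lattices in crystalline representations. The method also yields their theorem on quadratic fields and their description of the generic subspaces by $(\varphi,\Gamma)$-modules.
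\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the generalization of Serre's conjecture due to Buzzard, Diamond and Jarvis \cite{BDJ}, the weights of a reducible local representation depend on the position of its extension class relative to a family of subspaces of a cohomology group. Let $K/\Q_p$ be unramified of degree $f$ with residue field $k$, let $\F\supset k$ be a finite field, and let $S$ be the set of embeddings $k\to\F$. To a character $\psi:G_K\to\F^\times$ and a subset $J\subset S$ they attach a subspace $L_J\subset H^1(G_K,\F(\psi))$, or occasionally two subspaces $L_J^\pm$. It consists of the reductions of the crystalline classes for a lift of $\psi$ which depends on $J$. Because the lift varies, the definition says nothing about how the spaces are related to one another.

We give a new proof of the main theorem of Chang and Diamond \cite[Thm.~1.1]{CD}, which answers this question for {\em generic} $\psi$ (Definition~\ref{def:generic}). Write $\chib$ for the mod $p$ cyclotomic character.

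\begin{thm}\label{thm:intro1}
Let $\psi$ be a generic character with $\psi|_{I_K}\neq\chib^{\pm1}$. For every $J\subset S$ we have $L_J=\bigoplus_{\tau\in J}L_{\{\tau\}}$.
\end{thm}

Theorem~\ref{thm:generic} below also covers the excluded characters. One further computation gives the other theorem in the introduction of \cite{CD}, for all $p$.

\begin{thm}\label{thm:intro2}
Let $f=2$, $S=\{\tau,\tau'\}$, and let $\psi$ be ramified. The lines $L_{\{\tau\}}$ and $L_{\{\tau'\}}$ coincide exactly when $\psi|_{I_K}$ is the $r$-th power of a fundamental character of niveau $2$ for some $r$ with $1\le r\le p-1$.
\end{thm}

The proof in \cite{CD} computes spaces of ``bounded'' extensions of $(\varphi,\Gamma)$-modules and then studies the exactness of the integral Wach module functor. Breuil obtained Theorem~\ref{thm:intro1} independently, using Fontaine--Laffaille theory \cite[Prop.~A.3]{Bre}. It also follows from the description of the subspaces conjectured in \cite{DDR} and proved by Calegari, Emerton, Gee and Mavrides \cite{CEGM}; see \cite{BS,Ste} for generalizations. That description rests on the structure theorem of Gee, Liu and Savitt for Kisin modules \cite{GLS}. Each of these proofs needs an integral theory describing the lattices in a two-dimensional crystalline representation.

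We need no such theory. The dimension of $L_J$ is known to be $|J|$, so it is enough to exhibit $|J|$ independent elements of it. Over the field of norms $k((z))$ of the pro-$p$ cyclotomic extension of $K$ there are $f$ evident classes $\beta_i$, each defined by an Artin--Schreier equation with a single monomial on the right, and they do not depend on $J$. For $i\in J$ we write down a crystalline cocycle lifting $\beta_i$ by summing a geometric series in $\A_\cris$ (Lemma~\ref{lem:lift}). Apart from standard facts about characters and Galois cohomology, the proof uses only basic properties of Fontaine's rings, the field of norms, and the dimension formula of Bloch and Kato.

Several of the ingredients are borrowed. Monomial Artin--Schreier classes appear in \cite[\S3.3]{CEGM} for the Kummer tower, where their relation to $L_J$ is deduced from \cite{GLS}. Up to a unit, our variable $z$ is the element $\pi_0$ of Fontaine and Wach. The idea that $\varphi$ contracts multiples of $\pi_0$ in weights at most $p-1$ underlies Wach's paper \cite{Wac}; see also \cite{Abh}, where $H^1_f$ is computed from Wach modules in this variable. The infinite products in \S\ref{sec:rk1} are variants of those in \cite{BLZ,Dou} and \cite[\S3.2]{CD}, and our cocycles represent values of the connecting homomorphism of \cite{BK}.

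In \S\ref{sec:gen} we collect the background and define $L_J$. We construct integral periods of crystalline characters in \S\ref{sec:rk1}, and the classes $\beta_i$ in \S\ref{sec:basis}. Both theorems are proved in \S\ref{sec:crys}. Finally, in \S\ref{sec:bdd} we show that for generic $\psi$ the space $L_J$ is the space of bounded extensions. This is not needed for the theorems above, but it completes the proof of the more detailed \cite[Thm.~7.8]{CD}. We do not treat unramified $\psi$, nor bounded extensions for non-generic $\psi$.

\section{Generalities on periods and extensions}\label{sec:gen}

Let $F$ be a finite extension of $\Q_p$ with ring of integers $\CO$, uniformizer $\varpi$ and residue field $\F$. We identify $S$ with the set of embeddings $K\to F$, and with $\Z/f\Z$ by fixing $\tau_0$ and putting $\tau_i=\tau_0\circ\varphi^{-i}$. Unadorned tensor products are over $\Z_p$. Every $\CO_K\otimes\CO$-module $P$ decomposes as $\bigoplus_i P_i$, where $\CO_K$ acts on $P_i$ through $\tau_i$. A $(\varphi\otimes1)$-semilinear map sends $P_i$ to $P_{i+1}$. We write $\chi$ for the cyclotomic character and $\omega_i$ for the fundamental character attached to $\tau_i$, so that $\omega_{i+1}^p=\omega_i$ and $\prod_i\omega_i=\chib|_{I_K}$.

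\subsection{Fontaine's rings}\label{sec:rings}

Let $\Et$ be the tilt of $\C_p$ and $\Et^+$ its ring of integers. Put $\At=W(\Et)$ and $\At^+=W(\Et^+)$. The rings $\A_\cris$, $\B_\cris^+$, $\B_\cris$, $\B_\dR^+$, the map $\theta$, and the elements $\pi=[\varepsilon]-1$ and $t=\log[\varepsilon]$ have their usual meanings \cite{Fon94}.

By \cite{LT}, the multiplicative formal group is isomorphic to the Lubin--Tate group of the polynomial $pX+X^p$. Thus there is an element $X\in\pi+\pi^2\Z_p[[\pi]]$ such that $\varphi(X)=pX+X^p$, and such that $g(X)=\chi(g)X$ for all $g$ in
$$H=\{g\in G_K\mid \chi(g)^{p-1}=1\}.$$
The quotient $G_K/H$ is a pro-$p$ group. Put
$$z=X^{p-1},\qquad q=p+z .$$
These elements are fixed by $H$, and
\begin{equation}\label{eq:phi}
\varphi(X)=qX,\qquad \varphi(z)=q^{p-1}z .
\end{equation}

We use the following standard facts. The first is usually stated for $\pi$ and $\varphi(\pi)/\pi$, which differ from $X$ and $q$ by units of $\At^+$.
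\begin{enumerate}
\item[(a)] $X$ is a unit of $\B_\cris$ and a uniformizer of $\B_\dR^+$, the element $\varphi^{-1}(q)$ generates $\ker\theta$, and $q/p$ is a unit of $\A_\cris$ (see \cite[\S5]{Fon94}).
\item[(b)] The sequence $0\to\Q_p\to\fil^0\B_\cris\xrightarrow{\varphi-1}\B_\cris\to0$ is exact \cite[Thm.~5.3.7]{Fon94}.
\item[(c)] Let $\E$ be the separable closure of $k((z))$ in $\Et$. The action on $\Et$ identifies $H$ with $\gal(\E/k((z)))$. This is the theory of the field of norms \cite{Win}.
\end{enumerate}
By (a), $\At^+[1/zq]$ is a subring of both $\At$ and $\B_\cris$. The two actions of $G_K$, and the two Frobenius maps, agree on $\At^+[1/z]$.

\begin{lem}\label{lem:solve}
\begin{enumerate}
\item For $u\in\At^+$ and $n\ge1$, the map $\varphi^n-u$ is surjective on $\At^+$.
\item For $w\in\At^+[1/z]$ there is $x\in\At^+[1/z]\cap\fil^0\B_\cris$ with $(\varphi-1)x=w$.
\end{enumerate}
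\end{lem}

\begin{proof}
(1) The map is $\Z_p$-linear and $\At^+$ is $p$-adically complete, so we may work modulo $p$. It remains to note that monic polynomials over $\Et^+$ have roots in $\Et^+$.

(2) Put $z_1=\varphi^{-1}(z)$. Then $z/z_1=\varphi^{-1}(q)^{p-1}\in\At^+$, and $z_1$ is a unit of $\B_\dR^+$ by (a). Choose $n\ge0$ with $z^nw\in\At^+$, use (1) to solve $\varphi(x')-(z/z_1)^nx'=z^nw$, and take $x=z_1^{-n}x'$.
\end{proof}

\subsection{Crystalline extensions}\label{sec:LJ}

Let $\tilde\psi:G_K\to\CO^\times$ be a crystalline character with reduction $\psi$. Put
$$T=\CO(\tilde\psi),\qquad V=F(\tilde\psi),\qquad D=(\B_\cris\otimes V)^{G_K}.$$
Each $D_i$ is a line over $F$. The {\em weight} of $\tilde\psi$ is the vector $\vec h=(h_i)$, where $h_i$ is the least integer with $D_i\subset\fil^{-h_i}\B_\cris\otimes V$. Thus $\chi$ has weight $\vec1$. Crystalline characters are products of unramified characters and of powers of the conjugates of a Lubin--Tate character. Hence $\varphi^f$ acts on $D$ by an element of $p^{-\sum h_i}\CO^\times$, and $\psi$ has a crystalline lift of weight $\vec h$ if and only if $\psi|_{I_K}=\prod_i\omega_i^{h_i}$ (see \cite[\S3]{BDJ}).

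From now on $\psi$ is assumed to be ramified. It can then be written uniquely as
$$\psi|_{I_K}=\prod_i\omega_i^{r_i},\qquad 0\le r_i\le p-1,$$
and the $r_i$ are neither all $0$ nor all $p-1$.

\begin{defn}\label{def:generic}
The character $\psi$ is {\em generic} if $1\le r_i\le p-2$ for all $i$.
\end{defn}

The space $H^1_f(G_K,V)$ of crystalline classes is the kernel of the map from $H^1(G_K,V)$ to $H^1(G_K,\B_\cris\otimes V)$. Let $H^1_f(G_K,T)$ be its preimage in $H^1(G_K,T)$, and let $L(\tilde\psi)$ be the image of $H^1_f(G_K,T)$ in $H^1(G_K,\F(\psi))$. By \cite[Cor.~3.8.4]{BK}, $H^1_f(G_K,V)$ has the same dimension as $D/\fil^0D$, because $V^{G_K}=0$. Since $\psi\ne1$, the $\CO$-module $H^1(G_K,T)$ is free. The saturated submodule $H^1_f(G_K,T)$ is therefore a direct summand. As $H^1(G_K,T)/\varpi$ injects into $H^1(G_K,\F(\psi))$, we get
\begin{equation}\label{eq:dim}
\dim_\F L(\tilde\psi)=\#\{i\mid h_i>0\}.
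\end{equation}
Recall also that $H^1(G_K,\F(\psi))$ has dimension $f$ if $\psi\ne\chib$, and $f+1$ if $\psi=\chib$.

\begin{defn}
A {\em weight for $J\subset S$} is a vector $\vec h$ such that $\psi|_{I_K}=\prod_i\omega_i^{h_i}$, with $1\le h_i\le p$ for $i\in J$ and $-p\le h_i\le-1$ for $i\notin J$. One puts $L_J=L(\tilde\psi)$, where $\tilde\psi$ is a crystalline lift of $\psi$ of weight $\vec h$. There is one exception: if $\psi=\chib$ and $\vec h=\vec p$, the space is defined to be all of $H^1(G_K,\F(\psi))$.
\end{defn}

When there are two weights for $J$, the spaces are distinguished by a sign. We only meet $L_S^+$, $L_S^-$, $L_\emptyset^+$ and $L_\emptyset^-$, which belong to $\vec h=\vec p$, $\vec1$, $-\vec1$ and $-\vec p$ respectively.

\begin{rem}
In \cite{BDJ,CD} a particular lift of weight $\vec h$ is specified; our arguments apply to every one. The paper \cite{CD} uses the opposite sign for Hodge--Tate weights, numbers $S$ in the opposite direction, and shifts every $J$ by one step (see \cite[Rem.~7.7]{CD}). Its digits $c_j$ are, up to order, the integers $p-1-r_i$. None of this affects genericity or the statements of the theorems.
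\end{rem}

\subsection{Artin--Schreier classes}\label{sec:AS}

The order of $\psi$ is prime to $p$, so $\psi|_H\neq1$. Therefore $\F(\psi)^H=(V/T)^H=0$, and restriction identifies $H^1(G_K,\F(\psi))$ with the $G_K/H$-invariants of $H^1(H,\F(\psi))$. We regard $L_J$ as a subspace of $H^1(H,\F(\psi))$.

The map $\varphi-1$ is surjective on $\At$ with kernel $\Z_p$, and surjective on $\E$ with kernel $\F_p$. Put $M=(\E\otimes\F(\psi))^H$. We obtain connecting homomorphisms
$$\delta:(\At\otimes T)^H\to H^1(H,T),\qquad \delta:M\to H^1(H,\F(\psi)).$$
In both cases $\delta(w)$ is the class of $g\mapsto(g-1)x$, where $(\varphi-1)x=w$. The two maps are compatible with reduction modulo $\varpi$, and $\delta\circ\varphi=\delta$. By (c) and Hilbert's Theorem~90, each $M_i$ is a line over $\F((z))$, and $\delta$ identifies $M/(\varphi-1)M$ with $H^1(H,\F(\psi))$.

\section{Rank one periods}\label{sec:rk1}

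Fix a crystalline lift $\tilde\psi$ of $\psi$, of arbitrary weight $\vec h$. Choose generators $d_i$ of the lines $D_i$ such that
$$\varphi(d_i)=\alpha_ip^{-h_i}d_{i+1},\qquad\alpha_i\in\CO^\times .$$
We shall make these vectors integral by multiplying them by power series in $z$ with constant term $1$.

Put $Z=z/p$, so that $1+Z=q/p\in\A_\cris^\times$. By \eqref{eq:phi} we have $\varphi(Z)=p^{p-1}Z(1+Z)^{p-1}$, and so $\varphi^n(Z)\in p^nZ\,\Z_p[Z]$. Hence the products
$$\lambda_i=\prod_{n\ge0}\bigl(1+\varphi^n(Z)\bigr)^{h_{i-1-n}}$$
converge to $H$-invariant units of $\A_\cris$, and
\begin{equation}\label{eq:lambda}
\lambda_i\in1+\ell_iZ+Z^2\A_\cris\quad\text{for some }\ell_i\in h_{i-1}+p\Z_p .
\end{equation}
Put $e_i=\lambda_id_i$. Since $\lambda_{i+1}=(q/p)^{h_i}\varphi(\lambda_i)$, we have
\begin{equation}\label{eq:e}
\varphi(e_i)=\alpha_iq^{-h_i}e_{i+1}.
\end{equation}

\begin{prop}\label{prop:int}
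After multiplying all the $d_i$ by one element of $F^\times$, each $e_i$ lies in $(\At^+[1/z]\otimes T)^H$ and has non-zero image $\eb_i$ in $\Et\otimes\F(\psi)$.
\end{prop}

\begin{proof}
We claim that there are units $\Omega_i$ of the rings $(\At^+[1/z]\otimes\CO)_i$ such that
$$\varphi(\Omega_i)=\alpha_i^{-1}q^{h_i}\Omega_{i+1},\qquad t^{-h_i}\Omega_i\in(\B_\dR^+\otimes\CO)_i^\times .$$
Granting this, the non-zero vector $v=\sum_i\Omega_ie_i$ lies in $\fil^0\B_\cris\otimes V$ and is fixed by $\varphi$. By (b) it lies in $V$, and after rescaling it generates $T$. Then $e_i=\Omega_i^{-1}v$ has the required properties.

The claim is multiplicative in the pair $(\vec\alpha,\vec h)$. For $\vec h=\vec0$, Lang's theorem gives a solution in $(W(\overline k)\otimes\CO)^\times$. By cyclic symmetry, it remains to treat $\vec\alpha=\vec1$ and $(h_0,\ldots,h_{f-1})=(0,\ldots,0,1)$.

Let $Y_0\in\At^+$ lift a $(p^f-1)$-th root of $z$ in $\Et^+$. Then $(\varphi^f-q)Y_0\in p\At^+$. By Lemma~\ref{lem:solve}(1) there is $Y\in Y_0+p\At^+$ with $\varphi^f(Y)=qY$. The element $X^{-1}\prod_{i=0}^{f-1}\varphi^i(Y)$ is a unit of $\At$ fixed by $\varphi$, so
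$$\prod_{i=0}^{f-1}\varphi^i(Y)\in\Z_p^\times X .$$
Each factor is therefore a unit of $\At^+[1/z]$. The last factor equals $\varphi^{-1}(q)\varphi^{-1}(Y)$ and lies in $\ker\theta$. Since $X$ is a uniformizer of $\B_\dR^+$, the last factor is a uniformizer and the others are units. We take $\Omega_i$ to be the $i$-th component of $\varphi^i(Y)\otimes1$, for $0\le i\le f-1$.
\end{proof}

\section{Monomial classes}\label{sec:basis}

Fix a root $z^{1/(p^f-1)}\in\E$. A {\em monomial of order $s$} in $M_i$, where $s\in(p^f-1)^{-1}\Z$, is a non-zero element of $M_i$ of the form $z^{-s}v$ with $v\in\overline k\otimes\F(\psi)$. Define rational numbers
\begin{equation}\label{eq:m}
m_i=\sum_{j\ge0}h_{i+j}\,p^{-j-1},\qquad n_i=\sum_{j\ge0}r_{i+j}\,p^{-j-1},
\end{equation}
the sums being taken in the real numbers. They lie in $(p^f-1)^{-1}\Z$, and
\begin{equation}\label{eq:rec}
pm_i=h_i+m_{i+1},\qquad pn_i=r_i+n_{i+1},\qquad 0<n_i<1 .
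\end{equation}

\begin{lem}\label{lem:mono}
The element $\eb_i$ is a monomial of order $m_i$ in $M_i$.
\end{lem}

\begin{proof}
Put $v_i=z^{m_i}\eb_i$. As $q\equiv z\bmod p$, equations \eqref{eq:e} and \eqref{eq:rec} give $\varphi(v_i)=\overline\alpha_iv_{i+1}$. So $v_i$ is fixed by a power of $\varphi$, and hence lies in $\overline k\otimes\F(\psi)$.
\end{proof}

Applying the lemma to a lift of weight $\vec r$, we see that $M_i$ contains a monomial $\mu_i$ of order $n_i$. We fix one and put
$$\beta_i=\delta(\mu_i)\in H^1(H,\F(\psi)).$$
Since $M_i=\F((z))\mu_i$, the monomials in $M_i$ are the elements of $\F^\times z^{\Z}\mu_i$. Thus the space $\F\beta_i$ depends only on $\psi$ and $i$, and for every lift $\tilde\psi$ we have
\begin{equation}\label{eq:compare}
m_i\equiv n_i\bmod\Z,\qquad \eb_i\in\F^\times z^{n_i-m_i}\mu_i .
\end{equation}
The {\em order} of a non-zero $x\in M$ is the largest order of a monomial occurring in it. The map $\varphi$ multiplies orders by $p$. So if $(\varphi-1)x$ has order $s>0$, then $x$ has order $s/p$.

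\begin{lem}\label{lem:indep}
The $\beta_i$ are not all zero. If no $r_i$ vanishes, they are linearly independent. If $r_i=0$, then $\F\beta_i=\F\beta_{i+1}$.
\end{lem}

\begin{proof}
Suppose that a non-zero $\F$-linear combination of the $\mu_i$, of order $n_j$ say, equals $(\varphi-1)x$ with $x\in M$. Then $x$ has order $n_j/p\in(0,1)$, so $n_j/p=n_i$ for some $i$. This is impossible if $n_j$ is the smallest of the $n_i$, which proves the first assertion. In general it gives $r_i<pn_i=n_j<1$, which proves the second. Finally, if $r_i=0$ then $\varphi(\mu_i)$ is a monomial of order $n_{i+1}$ in $M_{i+1}$, and $\delta\circ\varphi=\delta$.
\end{proof}

\section{Monomial $\Rightarrow$ crystalline}\label{sec:crys}

\subsection{The lifting lemma}

An integral vector which agrees with an element of $D$ to high enough order in $z$ defines a crystalline class. Theorem~\ref{thm:intro1} needs only the case $a=1$, $j=0$ of the following statement.

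\begin{lem}\label{lem:lift}
Let $a\ge1$ be an integer such that $h_i\le a(p-1)$ for all $i$, with strict inequality for some $i$. Suppose that $w\in(\At^+[1/z]\otimes T)^H$ and $d\in D$ satisfy
$$w-d\in z^a\B_\cris^+D .$$
If $\xi\in H^1(H,T)$ and $p^j\xi=\delta(w)$ for some $j\ge0$, then $\xi$ is the restriction of a class in $H^1_f(G_K,T)$.
\end{lem}

\begin{proof}
The module $\Lambda=\bigoplus_i(\A_\cris\otimes\CO)_i\,z^ad_i$ is $p$-adically complete and $H$-stable. It is contained in $\fil^0\B_\cris\otimes V$, because $z\in\fil^{p-1}$ and $d_i\in\fil^{-h_i}$. From
$$\varphi(z^ad_i)=\alpha_i\,(q/p)^{a(p-1)}\,p^{a(p-1)-h_i}\,z^ad_{i+1}$$
we get $\varphi(\Lambda)\subset\Lambda$ and $\varphi^f(\Lambda)\subset p\Lambda$. Therefore
$$y=\sum_{n\ge0}\varphi^n(w-d)$$
converges to an $H$-invariant element of $\Lambda[1/p]$, and $(\varphi-1)y=d-w$.

By Lemma~\ref{lem:solve}(2) there is $x\in\At^+[1/z]\otimes T$, lying in $\fil^0$, with $(\varphi-1)x=w$. Then $x+y$ lies in $\fil^0$, and $(\varphi-1)(x+y)=d$ is fixed by $G_K$. By (b),
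$$c(g)=(g-1)(x+y)$$
is a cocycle $G_K\to V$; it represents the image of $d$ under the connecting homomorphism. Its class is crystalline, since $c$ is a coboundary in $\B_\cris\otimes V$. For $g\in H$ we have $c(g)=(g-1)x$, so $c|_H$ takes values in $T$ and represents $\delta(w)$.

After adding an element of $T$ to $x$, we may assume that $p^{-j}c|_H$ takes values in $T$ and represents $\xi$. The cocycle $G_K\to V/T$ induced by $p^{-j}c$ then vanishes on the normal subgroup $H$, so it takes values in $(V/T)^H=0$. Thus $p^{-j}c$ takes values in $T$ on all of $G_K$.
\end{proof}

\begin{cor}\label{cor:lift}
If $h_i\le p-1$ for all $i$, then $\delta(\eb_i)\in L(\tilde\psi)$ for all $i$.
\end{cor}

\begin{proof}
Not all $h_i$ equal $p-1$, since $\psi$ is ramified. By Proposition~\ref{prop:int} and \eqref{eq:lambda}, the lemma applies with $a=1$, $w=e_i$, $d=d_i$ and $j=0$.
\end{proof}

\subsection{Generic case}

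\begin{lem}\label{lem:weights}
Let $\psi$ be generic and $J\subset S$. There is exactly one weight $\vec h\neq\pm\vec p$ for $J$. It satisfies $h_i\le p-1$ for all $i$, and $m_i=n_i$ for $i\in J$.
\end{lem}

\begin{proof}
For such a weight, \eqref{eq:m} gives
$$|m_i|<1+\frac1{p-1},\qquad\frac1{p-1}\le n_i\le1-\frac1{p-1}.$$
As $m_i\equiv n_i\bmod\Z$, it follows that $m_i\in\{n_i,n_i-1\}$. In particular $|m_{i+1}|<1\le|h_i|$, so $m_i$ has the sign of $h_i$ by \eqref{eq:rec}. Hence $m_i=n_i$ for $i\in J$ and $m_i=n_i-1$ for $i\notin J$.

These values determine $h_i=pm_i-m_{i+1}$. The result is $r_i$ or $r_i+1$ if $i\in J$, and $r_i-p$ or $r_i-p+1$ if $i\notin J$, the $1$ being added when $i+1\notin J$. Conversely, this vector is a weight for $J$, because $\omega_{i+1}^p=\omega_i$.
\end{proof}

The weight $\vec p$ occurs only for $J=S$ and $\psi|_{I_K}=\chib$, and the weight $-\vec p$ only for $J=\emptyset$ and $\psi|_{I_K}=\chib^{-1}$. So the following contains Theorem~\ref{thm:intro1}.

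\begin{thm}\label{thm:generic}
Let $\psi$ be generic.
\begin{enumerate}
\item For every $J\subset S$, the space attached to the weight $\vec h\neq\pm\vec p$ is
$$L_J=\bigoplus_{i\in J}\F\beta_i=\bigoplus_{i\in J}L_{\{i\}} .$$
This includes $L_S^-$ when $\psi|_{I_K}=\chib$, and $L_\emptyset^+$ when $\psi|_{I_K}=\chib^{-1}$.
\item If $\psi|_{I_K}=\chib$, then $L_S^+=H^1(G_K,\F(\psi))$. If $\psi|_{I_K}=\chib^{-1}$, then $L_\emptyset^-=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $i\in J$. Lemma~\ref{lem:weights} and \eqref{eq:compare} give $\eb_i\in\F^\times\mu_i$, so $\beta_i\in L_J$ by Corollary~\ref{cor:lift}. The $\beta_i$ are linearly independent by Lemma~\ref{lem:indep}, and $\dim L_J=|J|$ by \eqref{eq:dim}. This proves the first equality, and the second follows by applying the first to each $\{i\}$.

(2) This is the definition if $\psi=\chib$ and $\vec h=\vec p$. Otherwise it follows from \eqref{eq:dim}.
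\end{proof}

\subsection{$f=2$}

We now allow any ramified $\psi$ and any prime $p$.

\begin{prop}\label{prop:f2}
Let $f=2$ and $S=\{i,i'\}$. There is only one weight for $\{i\}$. If $r_i<p-1$ or $r_{i'}=0$, then $L_{\{i\}}=\F\beta_i$. Otherwise $L_{\{i\}}=\F(\beta_i+\nu\beta_{i'})$ for some $\nu\in\F^\times$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:indep}, either $\beta_0$ and $\beta_1$ are independent, or $r_0r_1=0$ and they are non-zero multiples of each other. So the proposed generator is non-zero, and by \eqref{eq:dim} it suffices to show that it lies in $L_{\{i\}}$.

We may assume $i=0$. For a weight $\vec h$ for $\{0\}$ we have
$$m_0=\frac{ph_0+h_1}{p^2-1}\in[0,1],\qquad m_1=\frac{ph_1+h_0}{p^2-1}\in[-1,0].$$
By \eqref{eq:compare}, $m_0=n_0$ and $m_1=n_1-1$. Hence $\vec h=(r_0+1,r_1-p)$, and
$$\eb_0\in\F^\times\mu_0,\qquad z^{-1}\eb_1\in\F^\times\mu_1 .$$
If $r_0<p-1$, Corollary~\ref{cor:lift} finishes the proof.

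Suppose that $r_0=p-1$. Then $\vec h=(p,-b)$ with $b=p-r_1\ge2$. By \eqref{eq:phi} and \eqref{eq:e},
$$\varphi(ze_0)=\alpha_0zq^{-1}e_1=\alpha_0e_1-p\alpha_0q^{-1}e_1,\qquad\varphi(e_1)=\alpha_1q^be_0 .$$
Put $\alpha=\alpha_0\alpha_1$. Since $\delta\circ\varphi=\delta$, these identities give $\delta((\alpha q^b-z)e_0)=p\alpha_0\delta(q^{-1}e_1)$. So for any $\kappa\in\CO$, the vector $w=(p+\kappa(\alpha q^b-z))e_0$ satisfies
$$\delta(w)=p\,\delta(e_0+\kappa\alpha_0q^{-1}e_1).$$
On the other hand
$$w=p\bigl(1+\kappa(\alpha p^{b-1}(1+Z)^b-Z)\bigr)\lambda_0d_0 .$$
By \eqref{eq:lambda}, the term linear in $Z$ vanishes if we take
$$\kappa=\frac{\ell_0}{1-\alpha p^{b-1}(b+\ell_0)}\in r_1+p\CO .$$
Then $w\in D+z^2\B_\cris^+D$. As $p\le2(p-1)$, Lemma~\ref{lem:lift} applies with $a=2$ and $j=1$. Reducing modulo $\varpi$, we find that $L_{\{0\}}$ contains $\delta(\eb_0)+r_1\overline\alpha_0\,\delta(z^{-1}\eb_1)$, which has the required form.
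\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
The condition on $\psi$ in the theorem says that $r_0r_1=0$. If it holds, Proposition~\ref{prop:f2} and Lemma~\ref{lem:indep} give $L_{\{0\}}=\F\beta_0=\F\beta_1=L_{\{1\}}$. If not, $\beta_0$ and $\beta_1$ are independent. The $r_i$ are not both $p-1$, so we may assume $r_1<p-1$. Then $L_{\{1\}}=\F\beta_1$, while $L_{\{0\}}$ is spanned by an element of $\beta_0+\F\beta_1$.
\end{proof}

\section{Bounded extensions}\label{sec:bdd}

In this section $\psi$ is generic, so $p$ is odd. Write $\Gamma=\gal(K(\mu_{p^\infty})/K)$ as $\Delta\times\Gamma_1$, where $\Delta$ is the image of $H$ and $\Gamma_1$ is topologically generated by the element $\gamma$ with $\chi(\gamma)=1+p$. Given a weight $\vec h$ for $J$, define lattices in $M$ by
$$N=\bigoplus_i\F[[z]]\,\eb_i,\qquad N'=N+\F[[z]]\varphi(N)=\bigoplus_iz^{-\max(h_i,0)}\F[[z]]\,\eb_{i+1}.$$

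Under Fontaine's equivalence \cite{Fon90}, a class in $H^1(G_K,\F(\psi))$ corresponds to an extension of \'etale $(\varphi,\Gamma)$-modules
$$0\to\F((\pi))\otimes_{\F((z))}M\to\mathcal E\to\F((\pi))^S\to0 .$$
The class is {\em bounded} if $1$ has a lift $e\in\mathcal E$ such that
$$(\varphi-1)e\in\F[[\pi]]N',\qquad(g-1)e\in\pi\F[[\pi]]N\quad\text{for all }g\in\Gamma_1 .$$
This is \cite[Def.~5.1]{CD}, twisted so that the quotient is trivial. (The lattice used there is $\F[[\pi]]N$, because a lattice in a rank one module is determined by the valuations of the components of $\varphi$ on a basis.) The space of bounded classes is denoted by $V_J$, with the same sign conventions as for $L_J$.

\begin{thm}\label{thm:bdd}
If $\psi$ is generic, then $V_J=L_J$ for every $J$ and every weight for $J$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{eq:VJ}
V_J=\{\delta(w)\mid w\in N',\ (\gamma-1)w\in(\varphi-1)(zN)\}.
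\end{equation}
If $e$ is a $\Delta$-invariant lift of $1$, then $w=(\varphi-1)e$ lies in $M$, and the class of the extension is $\delta(w)$ up to a sign which we may ignore. Averaging over $\Delta$ thus gives the inclusion $\subset$. Conversely, for $w$ as in \eqref{eq:VJ} the class $\delta(w)$ is $\Gamma_1$-invariant, so it lies in $H^1(G_K,\F(\psi))$. In the associated extension we can choose a $\Delta$-invariant lift $e$ with $(\varphi-1)e=w$. The map $\varphi-1$ is injective on $M$, its kernel being $\F(\psi)^H$. So $(\gamma-1)e\in zN$, and the same follows for all of $\Gamma_1$.

Next we describe the action of $\gamma$. In characteristic $p$ we have $\gamma(\pi)\equiv\pi+\pi^p\bmod\pi^{p+1}$, whence $\gamma(z)=z-z^2+\cdots$. If $\mu$ is a monomial of order $s$, then $g(\mu)$ is a constant multiple of $(g(z)/z)^{-s}\mu$ for $g\in\Gamma_1$. The constant is a character of the pro-$p$ group $\Gamma_1$ with values in $\F^\times$, so it is trivial. Hence
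\begin{equation}\label{eq:gamma}
(\gamma-1)\mu\in sz\mu+z^2\F_p[[z]]\mu .
\end{equation}

Suppose that $\vec h\ne\vec p$, so that all $h_i\le p-1$, not all with equality. Since $\varphi(z\eb_i)=\overline\alpha_iz^{p-h_i}\eb_{i+1}$, the map $\varphi$ is topologically nilpotent on $zN$, and $(\varphi-1)(zN)=zN$. So $\delta(N)$ is spanned by the $\delta(\eb_i)$, and it equals $L_J$ by Corollary~\ref{cor:lift} and the proof of Theorem~\ref{thm:generic}. By \eqref{eq:VJ} and \eqref{eq:gamma}, $\delta(N)\subset V_J$.

For the reverse inclusion, let $w\in N'$ satisfy $(\gamma-1)w\in zN$. A basis of $N'/N$ is given by the monomials $z^j\varphi(\eb_i)$ with $i\in J$ and $0\le j<h_i$. By subtracting multiples of the $(\varphi-1)\eb_i$, which satisfy the same conditions as $w$, we may remove the terms with $j=0$. The remaining ones have order $pm_i-j$, which is a $p$-adic unit. If some component of $w$ were not in $N$, then \eqref{eq:gamma} applied to its leading term would contradict $(\gamma-1)w\in zN$. Thus $w\in N$, and $V_J=L_J$.

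Finally suppose that $\vec h=\vec p$. We must show that $V_S^+=H^1(G_K,\F(\psi))$. Here $zN$ is the lattice $N_1$ attached to the weight $\vec1$. So \eqref{eq:VJ} shows that $V_S^+$ contains $V_S^-=\delta(N_1)$, which has dimension $f$. This suffices unless $\psi=\chib$, when one more class is needed.

In that case let $\mu=X^{-1}\otimes1\in N_1$, so that $\varphi(\mu)=z^{-1}\mu$. The element $w=z^{-2}\mu$ of $N'$ has order $2+1/(p-1)\equiv1\bmod p$. By \eqref{eq:gamma},
$$(\gamma-1)w\in\varphi(\mu)+\nu\mu+z\F_p[[z]]\mu$$
for some $\nu\in\F_p$. The functional $x\mapsto{\rm res}\,(x\,d\pi/(1+\pi))$ on $\F_p((\pi))$ is invariant under $\varphi$ and $\gamma$, kills $\F_p[[\pi]]$, and sends $X^{-1}$ to $1$. Hence $\nu=-1$. It follows that $(\gamma-1)w\in(\varphi-1)N_1$, so $\delta(w)\in V_S^+$. Every element of $w+N_1$ has positive order prime to $p$, and so is not in $(\varphi-1)M$. Therefore $\delta(w)\notin\delta(N_1)$.
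\end{proof}

\end{document}
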